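\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\lcm}{lcm}
\newcommand{\F}{\mathbb F}\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}\newcommand{\bT}{\mathbf T}

\begin{document}
\title{The Engel period of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Engel period $d(G)$ of a finite group $G$ is the least $d>0$ for which $G$ satisfies a law $[x,{}_ry]=[x,{}_{r+d}y]$. We prove that the exponent of $G$ divides $d(G)$ for all but finitely many non-abelian finite simple groups, which answers a question of Brandl up to finitely many exceptions. For an arbitrary finite group, the exponent of $G/F(G)$ divides $c\,d(G)^2$, with $c$ an absolute constant.
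\end{abstract}

\maketitle

\section{Introduction}

Fix an element $y$ of a finite group $G$ and consider the map $\theta_y\colon x\mapsto[x,y]=x^{-1}x^y$, whose iterates are the Engel words $[x,{}_ny]$. Every orbit of $\theta_y$ ends in a cycle, so $G$ satisfies a law
\[
[x,{}_ry]=[x,{}_{r+d}y]\qquad(r\geq0,\ d>0).
\]
We denote the least possible $d$ by $d(G)$ and call it the \emph{Engel period} of $G$. It is the least common multiple of the lengths of the cycles of all the maps $\theta_y$.

Laws of this form were studied by Gupta and Heineken \cite{gh}, who proved that if $G$ is soluble, then the exponent of $G/F(G)$ divides $\lcm(2,d(G))$; here $F(G)$ is the Fitting subgroup. The least possible $r$ has been investigated for the groups $\PSL_2(q)$ by Brandl and Nikolova \cite{bn}. In Problem 11.17 of the Kourovka Notebook \cite{kou}, dating from 1990, Brandl asked two questions.
\begin{enumerate}
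\item[(a)] Does the exponent of $G/F(G)$ divide $\lcm(2,d(G))$ for every finite group $G$?
\item[(b)] Does the exponent of $G$ divide $d(G)$ when $G$ is non-abelian simple?
\end{enumerate}
He reported having checked (b) for the alternating groups, for $\PSL_2(q)$ and for some sporadic groups. We know of no later progress. Our main result concerns this question.

\begin{theorem}\label{main}
With at most finitely many exceptions, the exponent of a non-abelian finite simple group $G$ divides $d(G)$.
\end{theorem}

We do not determine the exceptions, and we know of none. In particular, our proof says nothing about the sporadic groups. Question (a) also remains open, but we obtain the following weaker form of it.

\begin{theorem}\label{general}
There is a positive integer $c$ such that, for every finite group $G$, the exponent of $G/F(G)$ divides $c\,d(G)^2$.
\end{theorem}

Both theorems depend on the classification of the finite simple groups. The argument of Gupta and Heineken applies to a $p$-element acting faithfully on a $p'$-group, and it gives nothing for a unipotent element, or for a generator of a Singer cycle of prime order. For such elements we construct cycles from the identities
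\[
[x,y]=x^{y^2}\qquad\text{and}\qquad[x,y,y]=x^y,
\]
which define the groups of the trefoil knot and of the figure-eight knot. On such a cycle a power of $\theta_y$ acts as conjugation by a power of $y$, so the length of the cycle records the order of $y$. Small prime powers are dealt with all at once by the next result.

\begin{theorem}\label{bounded}
Let $n$ be a positive integer. Apart from the Suzuki groups, there are only finitely many non-abelian finite simple groups $G$ such that $n$ does not divide $d(G)$.
\end{theorem}

Section \ref{prel} contains our methods for producing cycles. Theorem \ref{bounded} is proved in Section \ref{small}. Sections \ref{class} and \ref{exc} treat the classical and the exceptional groups, and Section \ref{final} completes the proofs of Theorems \ref{main} and \ref{general}.

\section{Preliminary results}\label{prel}

We write $d$ for $d(G)$ when the group is clear, and $n_p$ for the $p$-part of $n$. \emph{Large} means greater than a suitable absolute constant. The defining characteristic of a group of Lie type is denoted by $\ell$, and $\Phi_j$ is the $j$-th cyclotomic polynomial. For standard facts on groups of Lie type see \cite{carter,gls}.

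If $H$ is a section of $G$, then $d(H)$ divides $d(G)$. If $Z\leq Z(G)$, then $d(G/Z)=d(G)$, because $[x,y]$ depends only on $xZ$ and $yZ$. Also, $\theta_y$ commutes with conjugation by $y$. The first lemma is the argument of \cite{gh}.

\begin{lemma}\label{coprime}
Suppose that a $p$-element $y\in G$ induces an automorphism of order $P$ on a $p'$-section of $G$. Then $P$ divides $\lcm(2,d)$. This applies, with $P=|y|$, when $G$ is simple of Lie type, $p\neq\ell$ and $y$ lies in a proper parabolic subgroup.
\end{lemma}
\begin{proof}
Assume $P>1$. By coprime action, $y$ acts with order $P$ on an irreducible summand $E$ of the Frattini quotient of an invariant Sylow subgroup of the section. We may identify $E$ with a field on which $y$ acts as a root of unity $\zeta$ of order $P$. Then $\theta_y$ and $\theta_{y^{-1}}$ act as $\zeta-1$ and $\zeta^{-1}-1$, so their ratio satisfies $(-\zeta)^d=1$. For the last statement, recall that the unipotent radical of a proper parabolic subgroup contains its centralizer.
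\end{proof}

\begin{lemma}\label{trefoil}
Let $G\unlhd X$ and let $a,b\in X$ satisfy $a^2,b^3\in Z(X)$ and $y=ab\in G$. Then $y^{2d(G)}$ commutes with $a$ and $b$.
\end{lemma}
\begin{proof}
Set $u=ba=y^a$ and $x=u^{-1}y\in G$. We have $yuy=a^3b^3=uyu$, so $uy^{-1}u^{-1}=y^{-1}u^{-1}y$ and
\[
[x,y]=y^{-1}(uy^{-1}u^{-1})y^2=y^{-2}u^{-1}y^3=x^{y^2}.
\]
Thus $x$ lies on a cycle, and $x=\theta_y^d(x)=x^{y^{2d}}$. So $y^{2d}$ commutes with $u$, hence with $yuy\in aZ(X)$, and hence with $a$ and $b$.
\end{proof}

The next identity reflects the well-known fact that the figure-eight knot group maps onto the $(2,4,5)$ triangle group.

\begin{lemma}\label{eight}
Let $a,b\in G$ satisfy $a^2=b^4=(ab)^5=1$, and set $y=b^2a$ and $x=[b,a]$. Then $[x,y,y]=x^y$, and $y^{d}$ commutes with $x$.
\end{lemma}
\begin{proof}
We have $x^y=(ab)^3ba=b^{-1}ab^{-1}aba$, so $x_1=[x,y]=ab^2aba$. Then
\[
x_1^y=ab^2ab^2abab^2a=x_1\cdot(ab)^3ba=x_1x^y,
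\]
that is, $[x_1,y]=x^y$. So $x$ lies on a cycle and $x=\theta_y^{2d}(x)=x^{y^d}$.
\end{proof}

\begin{lemma}\label{lift}
Let $m\geq3$ and $N>1$ be powers of a prime $p$. Let $y\in G$ have order $mN$ and normalize two subgroups $V\unlhd A$, where $V\cong(\Z/N)^m$ and $A/V$ is an elementary abelian $p'$-group on which $y$ acts with order $m$. Set $M=mN/p$, and assume that $z=y^M$ lies in $V$ and commutes with no element of $A\setminus V$. Then $mN$ divides $d$.
\end{lemma}
\begin{proof}
Suppose not, so that $d_p$ divides $M$. Choose $E\leq A/V$ and $\zeta$ as in the proof of Lemma \ref{coprime}. The order of $-\zeta$ is divisible by $m$. Hence, replacing $y$ by $y^{-1}$ if necessary, we may assume that $m$ divides the order of $\zeta-1$. Then $\zeta=(\zeta-1)^f$ for some positive multiple $f$ of $d/d_p$. In particular $d$ divides $fM$.

Let $C\neq V$ be a coset of $V$ belonging to $E$. The map $\psi\colon x\mapsto\theta_y^f(x)^{y^{-1}}$ sends $C$ to itself. It is affine: $\psi(xv)=\psi(x)L(v)$ for an endomorphism $L$ of $V$. It is not injective, since $\psi(zx)=\psi(x)$. By Fitting's lemma, the set $\Omega$ of periodic points of $\psi$ in $C$ is a coset of a proper direct summand of $V$. Therefore the group of affine bijections of $\Omega$ embeds in $\GL_m(\Z/N)$. A $p$-element $g$ of the latter group satisfies $g^m\equiv1\bmod p$, so $g^M=1$.

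On the other hand, the points $x\in\Omega$ are periodic for $\theta_y$, so $\psi^M(x)=x^{z^{-1}}\neq x$ and $\psi^{pM}(x)=x$. Thus $\psi$ has order $pM$ on $\Omega$, a contradiction.
\end{proof}

For $N$ odd, let $D_{2N}$ be the dihedral group of order $2N$. We denote by $H(N,m)$ the subgroup of $D_{2N}\wr C_m$ formed by the elements whose base component contains an even number of reflections.

\begin{corollary}\label{wreath}
\begin{enumerate}
\item If $m,N>1$ are powers of the same odd prime, then $mN$ divides $d(H(N,m))$.
\item If $k>1$ is a power of $2$, then $4k$ divides $d(S_4\wr C_k)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Lemma \ref{lift} to $y=(g,1,\dots,1)\tau$, where $\tau$ generates the top group. In (1), $g$ has order $N$, $V=C_N^m$ and $A$ is the base part of $H(N,m)$. In (2), $g$ is a $4$-cycle, $A=A_4^k$, $V=O_2(A)$, $m=2k$ and $N=2$. In both cases every coordinate of $z$ is non-trivial, so $z$ commutes with no element of $A\setminus V$.
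\end{proof}

\section{Proof of Theorem \ref{bounded}}\label{small}

\subsection{Alternating groups}
For $k=3s+j$, with $s\geq1$ and $0\leq j\leq2$, set
\[
b_k=(1,2,3)(4,5,6)\cdots(3s-2,3s-1,3s).
\]
Let $a_k$ be $(3,4)(6,7)\cdots(3s-3,3s-2)$, multiplied by $(3s,3s+1)$ if $j\geq1$ and also by $(3s-1,3s+2)$ if $j=2$. Then $a_kb_k$ is a product of $k-1$ transpositions forming a tree, so it is a $k$-cycle. If $k\neq5$, then $a_k$ fixes $1$ and $2$. The following is one of the cases reported by Brandl; we include a proof.

\begin{proposition}\label{alt}
If $n\geq5$, then the exponent of $A_n$ divides $d(A_n)$.
\end{proposition}
\begin{proof}
Let $P$ be a power of a prime $p$ dividing the exponent. An involution inverting $x$ sends $x$ to $x^{-2}$, so $4\mid d(D_{10})$. Also $3\mid d(A_4)$ by Lemma \ref{coprime}. So assume $P\geq5$. If $p=2$, then $n\geq P+2$, so $A_n$ contains $S_4\wr C_{P/4}$ and Corollary \ref{wreath} applies.

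If $p$ is odd, apply Lemma \ref{trefoil} in $S_n$ to $y=a_Pb_P$. If $y^{2d}\neq1$, then $p$ divides the number of fixed points on $\{1,\dots,P\}$ of both $a_P$ and $b_P$. But $b_P$ fixes one or two points if $p\geq5$, and $a_P$ fixes $P/3+2$ points if $p=3$.
\end{proof}

\subsection{The groups $\PSL_2(q)$}
Let $y=\diag(\lambda,\lambda^{-1})$, $\kappa=1-\lambda^{-2}$ and $\delta=\lambda^2\kappa^2$. For a matrix $x=(x_{ij})$ of determinant $1$, put $\nu(x)=x_{12}x_{21}$. Multiplying out gives
\begin{equation}\label{trace}
\begin{gathered}
{}[x,y]_{12}=-\kappa x_{12}x_{22},\qquad[x,y]_{22}=1+\kappa\nu(x),\\
\nu([x,y])=-\delta\nu(x)(1+\nu(x)).
\end{gathered}
\end{equation}
The last formula is an instance of the trace maps studied in \cite{bgk}.

\begin{lemma}\label{dyn}
For each $n$ there is $q_0$ such that $n\mid d(\PSL_2(q))$ whenever $q\geq q_0$.
\end{lemma}
\begin{proof}
Consider the variety over $\F_\ell$ given by
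\[
\lambda^2w_{i+1}+(\lambda^2-1)^2w_i(1+w_i)=0\qquad(i\in\Z/n).
\]
It contains the point with $\lambda=0$, $w_0=-1$ and all other $w_i=0$. There the Jacobian matrix with respect to the $w_i$ is diagonal with entries $\pm1$. So this point lies on a unique component, which is an absolutely irreducible curve defined over $\F_\ell$, of degree at most $6^n$, on which $\lambda$ is not constant. The functions $w_i-w_0$, for $i\neq0$, do not vanish at the point.

By the Lang--Weil estimate, if $q$ is big enough in terms of $n$, the curve has an $\F_q$-point with $\lambda\neq0$ and $w_i\neq w_0$ for $i\neq0$. Take $x\in\SL_2(q)$ with $\nu(x)=w_0$. By \eqref{trace} the sequence $\nu(\theta_y^i(x))=w_i$ has least period $n$, so $n\mid d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
A simple group of sufficiently big order, other than a Suzuki group, has a section $A_k$ with $k\geq\max(5,n+2)$ or a section $\PSL_2(q)$ with $q\geq q_0$. Apply Proposition \ref{alt} and Lemma \ref{dyn}.
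\end{proof}

We will need one more fact about these groups.

\begin{lemma}\label{l2}
If $q$ is large, then $q+1$ divides $d(\PSL_2(q))$.
\end{lemma}
\begin{proof}
Every triple in $\F_q^3$ occurs as the traces of $a,b,ab$ for some $a,b\in\SL_2(q)$ \cite{mac}. Choose $a$ of trace $0$ and $b$ of trace $1$ so that $y=ab$ has order $q+1$. Then $a^2=b^3=-1$, and $a,b$ do not commute as $q>11$. Non-central elements have abelian centralizers, so $y^{2d}=\pm1$ by Lemma \ref{trefoil}. This settles the odd part of $q+1$.

Now let $q$ be odd. By Weil's bound for character sums, there is $t\in\F_q$ such that $t+2$ is a non-square, while $t-2$ and $(t^2-1)(t^2-5)$ are non-zero squares. Write $t=\lambda+\lambda^{-1}$. Then $\lambda$ is a non-square in the group of $(q+1)$-th roots of unity, so $(q+1)_2$ divides its order. Here $\delta=t^2-4$, and the equation
\[
\delta^2\nu^2+\delta(\delta-1)\nu+1-\delta=0
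\]
has discriminant $\delta^2(t^2-1)(t^2-5)$. So it has two distinct non-zero roots $\nu_0,\nu_1\in\F_q$. They are interchanged by $\nu\mapsto-\delta\nu(1+\nu)$.

The group $\SU_2(q)\cong\SL_2(q)$ contains $y=\diag(\lambda,\lambda^{-1})$ and an element $x$ with $\nu(x)=\nu_0$. The sequence $\nu(\theta_y^i(x))$ has period $2$, so $d$ is even. By \eqref{trace}, for $i\geq1$ the map $\theta_y^2$ multiplies the non-zero entry $\theta_y^i(x)_{12}$ by
\[
\kappa^2(1+\kappa\nu_0)(1+\kappa\nu_1)=\kappa^2+(1-\delta)\lambda^{-2}=\lambda^{-2}.
\]
Hence $\lambda^d=1$.
\end{proof}

\section{Classical groups}\label{class}

We write $\SL^{+}=\SL$ and $\SL^{-}=\SU$. The matrices in the next proof form a rigid triple of the type in Simpson's odd family \cite{simpson}.

\begin{lemma}\label{rigid}
Let $r$ be an odd prime and $\epsilon=\pm1$. If a power $P$ of a prime $p$ divides $Q^r-\epsilon$ and $p\nmid Q-\epsilon$, then $P$ divides $d(\SL_r^\epsilon(Q))$.
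\end{lemma}
\begin{proof}
Let $K=\F_Q$ if $\epsilon=1$, and $K=\F_{Q^2}$ otherwise. We may assume $P>1$; note that $p\equiv1\bmod r$. Let $f$ be the minimal polynomial over $K$ of a root of unity $\lambda$ of order $P$. Its roots are the $r$ elements $\lambda^{(\epsilon Q)^i}$, and their product is $1$.

Write $r=2m+1$, let $V=K^r$ have basis $e_1,\dots,e_r$, and let $\varphi$ be the last coordinate function, with kernel $V'$. Let $a$ be $(-1)^m$ times the permutation matrix of $(2,3)(4,5)\cdots(2m,2m+1)$. For $v\in V'$ define $b_v$ by
\[
e_{2i-1}\mapsto e_{2i},\qquad e_{2i}\mapsto-e_{2i-1}-e_{2i}\quad(1\leq i\leq m),\qquad e_r\mapsto e_r+v.
\]
Then $a^2=b_v^3=1$, both have determinant $1$, and $b_v^2+b_v+1$ vanishes on $V'$. Setting $y_v=ab_v$, we have
\[
\det(X-y_v)=\det(X-y_0)\bigl(1-\varphi((X-y_0)^{-1}av)\bigr),
\]
which is an affine function of $v$.

We claim that this function is injective. Otherwise $V'$ contains a non-zero $y_0$-invariant subspace $W$. Then $aW=b_0W$, and $W+b_0W\leq V'$ is invariant under $a$ and $b_0$. This is impossible: if the last non-zero coordinate of a vector has index $i<r$, then one of $a,b_0$ sends it to a vector with non-zero $(i+1)$-th coordinate.

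Counting dimensions, every monic polynomial of degree $r$ with constant term $-1$ occurs. Choose $b=b_v$ so that $y=ab$ has characteristic polynomial $f$. Every non-trivial power of $y$ is irreducible on $V$, so it does not commute with the non-scalar involution $a$. By Lemma \ref{trefoil}, it only remains to show that $H=\langle a,b\rangle$ preserves a non-degenerate Hermitian form when $\epsilon=-1$.

Since $r$ is prime and $H$ is non-abelian, $V$ is absolutely irreducible. Let $V^*$ be the conjugate-dual module. Each of $a,b,y$ has the same Jordan form on $V$ and $V^*$. Their fixed spaces on $M=\mathrm{Hom}_K(V,V^*)$ therefore have dimensions at least $m^2+(m+1)^2$, $2m^2+1$ and $r$, with sum $r^2+2$. By Scott's inequality \cite{scott}, the sum of these three dimensions is at most $\dim M+\dim M^H+\dim(M^*)^H$. Hence $V\cong V^*$. The resulting invariant sesquilinear form is unique up to scalars, so it is a multiple of a Hermitian one.
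\end{proof}

\begin{lemma}\label{monomial}
Let $p$ be an odd prime dividing $q+1$, and let $k>1$ be a power of $p$. Then $k(q+1)_p$ divides $d(\SU_{k+1}(q))$.
\end{lemma}
\begin{proof}
Take an orthonormal basis $e_1,\dots,e_{k+1}$, with matrices acting on the right, and a scalar $\lambda$ of order $(q+1)_p$. Let $b$ be the permutation matrix of $b_{k+1}$. Let $a$ act as $a_{k+1}$ on $e_3,\dots,e_{k+1}$, and send $e_1\mapsto\lambda e_2$, $e_2\mapsto\lambda^{-1}e_1$. These matrices are unitary and $a^2=b^3=1$.

The product $y=ab$ multiplies $e_2$ by $\lambda^{-1}$ and permutes the other $k$ coordinate lines cyclically, with $y^k$ acting on them as $\lambda$. So $y$ has determinant $1$ and order $k(q+1)_p$. Its powers of order $p$ are diagonal and fix $e_2$ but not $e_1$, so they do not commute with $a$. Apply Lemma \ref{trefoil}.
\end{proof}

\begin{lemma}\label{unip}
\begin{enumerate}
\item If $p$ is odd and $m\geq1$ is a power of $p$, then $pm$ divides $d(\Sp_{m+1}(p))$.
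\item If $m\geq8$ is a power of $2$, then $2m$ divides $d(\Sp_m(2))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $k=(m+1)/2$ and $R=\F_p[t]/(t^k)$. The coefficient of $t^{k-1}$ in the determinant is a symplectic form on $R^2$, so $\SL_2(R)\leq\Sp_{m+1}(p)$. The matrices
\[
a=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad b=\begin{pmatrix}-t&-1-t-t^2\\1&1+t\end{pmatrix}
\]
satisfy $a^2=b^3=-1$. Their product $y$ has trace $2+t+t^2$ and is congruent to $1+E_{12}$ modulo $t$. Thus $(y-1)^2=(t+t^2)y$ and $y^m-1=(y-1)^m=t^{k-1}E_{12}$. So $y$ has order $pm$ and $y^m$ does not commute with $a$. Apply Lemma \ref{trefoil}.

(2) The group $\Sp_m(2)$ contains a cyclic subgroup $C$ of order $n=2^{m/2}+1$ and an element $y$ acting on $C$ as the fourth power map. So $\theta_y$ acts on $C$ as cubing. The Jacobi symbol $(3/n)$ equals $-1$, so $3$ is a non-square modulo some prime $r\mid n$, and hence $(r-1)_2$ divides $d$. We now use Lucas's argument on Fermat numbers. The order of $2$ modulo $r$ is $m$, so $r\equiv1\bmod8$, so $2$ is a square modulo $r$, and $2m\mid r-1$.
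\end{proof}

\begin{proposition}\label{classical}
If $G$ is a classical simple group and $P$ is a large prime power dividing its exponent, then $P$ divides $d(G)$.
\end{proposition}
\begin{proof}
Let $G$ be defined over $\F_q$, with natural module of dimension $n$; orthogonal groups are taken with $n\geq7$, and with $n$ even if $q$ is even. Let $P$ be a power of $p$. Take an element of $G$ of order $P$ and lift it to a $p$-element $y$ of $\SL_n(q)$, $\SU_n(q)$, $\Sp_n(q)$ or $\Omega_n^{\circ,\pm}(q)$.

Suppose first that $p=\ell$, and set $m=P/p$. Then $y$ has a Jordan block of size greater than $m$, so $n>m$. If $p=2$, then $\Sp_m(2)$ is a section of $G$. If $p$ is odd and either $m=1$ or $G$ is not orthogonal, then $\Sp_{m+1}(p)$ is a section, up to its centre. In these cases Lemma \ref{unip} applies. In the remaining orthogonal case, blocks of even size occur in pairs, so $n\geq m+2$. Then $G$ has a section $\F_p^m\rtimes\Omega_m(p)$, coming from a parabolic subgroup of $\Omega_{m+2}(p)$. It contains $H(p,m)$, and Corollary \ref{wreath} applies.

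From now on $p\neq\ell$. By Lemma \ref{coprime} we may assume that no element of order $P$ lies in a proper parabolic subgroup of $G$. By Lemma \ref{l2} we may assume $P\nmid q+1$. We distinguish two cases.

\smallskip\noindent a) $G=\PSL_n(q)$. Then $y$ is irreducible, $P$ divides $(q^n-1)/(q-1)$, and $n\geq3$. Moreover $n$ is the order of $q$ modulo $|y|$, so $n=ep^j$, where $e$ is the order of $q$ modulo $p$.

If $e=1$, then $P$ divides $q^{n/p}-1$. Take $A\in\GL_{n/p}(q)$ of order $P$. As $n/p+1<n$, the matrix $\diag(A,\det A^{-1},1,\dots,1)$ gives an element of order $P$ in a proper parabolic subgroup, contrary to assumption.

So $e>1$. Let $r$ be a prime dividing $e$ and set $Q=q^{n/r}$. Then $P\mid Q^r-1$, $p\nmid Q-1$ and $\SL_r(Q)\leq\SL_n(q)$. Apply Lemma \ref{l2} if $r=2$, and Lemma \ref{rigid} otherwise.

\smallskip\noindent b) $G$ is unitary, symplectic or orthogonal. Let $W$ be an irreducible $\langle y\rangle$-submodule on which $y$ acts faithfully. It is not totally singular, so it is non-degenerate. Hence $P\mid q^k+1$, where $k=\dim W$ is odd in the unitary case, and $\dim W=2k$ otherwise. In the orthogonal case $W$ has minus type. Since $P\nmid q+1$, the prime $p$ is odd.

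We have $\SL_2(q^k)\leq\Sp_{2k}(q)$, and $\PSL_2(q^k)\cong\Omega_4^-(q^{k/2})\leq\Omega_{2k}^-(q)$ for $k$ even. By Lemma \ref{l2} we may therefore assume that $k$ is odd and $G$ is unitary or orthogonal. In both cases $\SU_k(q)$ acts on $W$. Let $e$ and $k_0=ep^j$ be the orders of $-q$ modulo $p$ and modulo $P$, so that $k_0\mid k$.

If $e>1$, take a prime $r\mid e$, set $Q=q^{k_0/r}$, and apply Lemma \ref{rigid} to $\SU_r(Q)\leq\SU_k(q)$.

If $e=1$, then $k_0>1$ and $P=k_0N$, where $N=(q+1)_p$. In the orthogonal case, decomposing a subspace of $W$ into $k_0$ anisotropic planes shows that $H(N,k_0)\leq\Omega_{2k}^-(q)$, and Corollary \ref{wreath} applies. In the unitary case $n>k_0$, for otherwise $y$ is irreducible of determinant $1$ and its order divides $((q^n+1)/(q+1))_p=k_0$. So Lemma \ref{monomial} applies.
\end{proof}

\section{Exceptional groups}\label{exc}

\subsection{Some cyclic tori}
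We first consider the maximal tori $T=\bT^F$ of $G=\bG^F$ with the following orders.
\[
\begin{array}{c|c}
G&|T|\\\hline
{}^2G_2(q)&q\pm\sqrt{3q}+1\\
{}^3D_4(q)&\Phi_{12}(q)\\
{}^2F_4(q)&q^2+q+1\pm(q+1)\sqrt{2q}\\
E_8(q)&\Phi_{15}(q),\ \Phi_{30}(q)
\end{array}
\]
Each is a cyclic Hall subgroup of order prime to $6$, and its non-trivial elements are regular, with centralizer $T$. We show that a generator of $T$ is a product of elements of orders $2$ and $3$. Products of this kind were studied by L\"ubeck and Malle \cite{lm} through structure constants. For $E_8$ we add a geometric argument, whose first step is a dimension count like those in \cite{bgg}.

In every characteristic, the algebraic group $\bG$ of type $E_8$ has a unique class $\bA$ of involutions of dimension $128$, and a unique class $\bB$ of elements of order $3$ of dimension $168$; see \cite{lawther}.

\begin{lemma}\label{e8}
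If $q$ is large, then every maximal torus of $E_8(q)$ contains a regular element $ab$ with $a\in\bA^F$ and $b\in\bB^F$.
\end{lemma}
\begin{proof}
Let $Z=\bA\times\bB$, a smooth irreducible variety of dimension $296$. Let $Z_0$ be the set of pairs having a common non-zero fixed vector in the Lie algebra $\mathfrak g$. We first show that $\dim Z_0\leq294$.

A pair in $Z_0$ fixes a non-zero nilpotent or semisimple element. So it lies in a proper parabolic subgroup \cite{kempf}, or in the normalizer of a proper connected reductive subgroup of maximal rank. There are finitely many classes of such subgroups $M$, and the pairs in conjugates of $M$ form a set of dimension at most
\[
D=248-\dim M+\dim(\bA\cap M)+\dim(\bB\cap M).
\]
In a connected reductive group with $N$ positive roots, an automorphism of order $2$ has centralizer of dimension at least $N$, and an element of order $3$ has centralizer of dimension at least $2N/3$; see \cite{lawther,lls}.

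Let $M$ be reductive, of dimension $2N+8$. Then $\dim(\bA\cap M)\leq N+8$, so $D\leq256+N$. This suffices if $N\leq38$. Otherwise the root system of $M$ is $E_6A_2$, $D_7$, $D_8$, $E_7$ or $E_7A_1$, and $|M:M^\circ|\leq2$. Then $\dim(\bB\cap M)\leq4N/3+8$ and $D\leq256+N/3<294$.

Let $M$ be parabolic, with a Levi factor $L$ having $N\leq63$ positive roots. By \cite[Proposition 1.2]{lusztig}, for a class $\mathbf C$ of $\bG$ the elements of $\mathbf C\cap M$ projecting to a given $g\in L$ form a set of dimension at most $(\dim\mathbf C-\dim g^L)/2$. Hence
\[
D\leq(120-N)+\tfrac12(128+N+8)+\tfrac12(168+\tfrac43N+8)=276+\tfrac16N<294.
\]

Since $\mathfrak g$ is self-dual, $(1-a)\mathfrak g+(1-b)\mathfrak g=\mathfrak g$ for $(a,b)\notin Z_0$. So the product map $Z\to\bG$ is smooth outside $Z_0$. Let $\bT_0$ be a split maximal torus, with Weyl group $W$. The Steinberg map $\bG\to\bT_0/W$ is smooth at the regular elements, whose complement has codimension $3$ \cite{steinberg}. Therefore the composite $Z\to\bT_0/W$ is smooth on an open set $Z^\circ$ whose complement has codimension at least $2$.

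We claim that $Y=Z\times_{\bT_0/W}\bT_0$ is irreducible. It is finite and flat over $Z$, and generically a Galois covering with group $W$. Let $Y_1$ be a component, with stabilizer $W_1$, and suppose $W_1\neq W$. Let $f$ be the product of the functions $\alpha(t)-1$ over the roots $\alpha$ with $s_\alpha\notin W_1$. On $Y_1$ it is non-constant and $W_1$-invariant, so it descends to a non-constant regular function on the normal variety $Z$. Being an image of $\bG\times\bG$, the variety $Z$ has no non-constant invertible functions. So $f$ vanishes on a divisor, which meets $Z^\circ$.

Thus there is $(z,t)\in Y_1$ with $z\in Z^\circ$ and $\alpha(t)=1$, for some $\alpha$ with $s_\alpha\notin W_1$. This point is fixed by $s_\alpha$. It is a smooth point of $Y$, so $Y_1$ is the only component through it. Hence $s_\alpha\in W_1$, a contradiction.

Finally, given $w\in W$, apply the Lang--Weil estimate to the twist of $Y$ by $w$. The degrees involved are bounded independently of $\ell$. For large $q$ we obtain $(z,t)\in Y$ with $z=(a,b)\in Z^F$, $t$ regular and $F(t)=t^w$. Then $ab$ is a regular element of a maximal torus of type $w$.
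\end{proof}

\begin{proposition}\label{tori}
For $G$ and $T$ as in the table and $q$ large, $|T|$ divides $d(G)$.
\end{proposition}
\begin{proof}
It suffices to write a generator $y$ of $T$ as $ab$ with $|a|=2$ and $|b|=3$. Indeed, non-trivial powers of $y$ do not commute with $a$, so Lemma \ref{trefoil} then gives $y^{2d}=1$.

Let $A$ and $B$ be normal subsets of elements of orders $2$ and $3$, and let $\chi(A)$, $\chi(B)$ be the average values of a character $\chi$ on them. We use the following formula of Deligne and Lusztig \cite[\S7.5]{carter}. If $s$ is semisimple with connected centralizer $\mathbf C$, then
\begin{equation}\label{dl}
\chi(s)=|\mathbf C^F|_\ell^{-1}\sum_{\mathbf S}\sum_{\vartheta}\pm\vartheta(s)\langle\chi,R_{\mathbf S}^\vartheta\rangle,
\end{equation}
where $\mathbf S$ runs over the $|\mathbf C^F|_\ell^2$ $F$-stable maximal tori of $\mathbf C$, and $\vartheta$ over the characters of $\mathbf S^F$.

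Every $\vartheta\neq1$ in $\mathrm{Irr}(T)$ is in general position, so $\pm R_{\bT}^\vartheta$ is irreducible. It vanishes on whichever of $A,B$ consists of semisimple elements. For any other irreducible $\chi$ and $1\neq y\in T$, \eqref{dl} gives $\chi(y)=\langle\chi,R_{\bT}^1\rangle$. Therefore the number of pairs in $A\times B$ with product $y$ is
\begin{equation}\label{sum}
\frac{|A||B|}{|G|}\sum_{\chi\text{ unipotent}}\langle\chi,R_{\bT}^1\rangle\frac{\chi(A)\chi(B)}{\chi(1)}.
\end{equation}
This does not depend on $y\neq1$. So for $E_8(q)$ we are done by Lemma \ref{e8}.

In the other cases we show that the term of each $\chi\neq1$ tends to $0$ with $q$. There are boundedly many terms, with bounded coefficients, and the coefficient is zero if $|T|$ divides $\chi(1)$. For unipotent $\chi$ we have $\chi(s)=O(|C_G(s)|_\ell)$ by \eqref{dl}, and $|\chi(u)|^2\leq|C_G(u)|$ for any $u$. The unipotent degrees are listed in \cite[\S13.9]{carter}, and the classes in \cite{dm,shinoda,ward}.

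\smallskip\noindent a) $G={}^2G_2(q)$. Let $A$ be the class of involutions, with centralizer $2\times\PSL_2(q)$, and let $B$ be a class with centralizer of order $2q^2$. Then $\chi(A)\chi(B)=O(q^2)$, while $\chi(1)\gg q^{5/2}$.

\smallskip\noindent b) $G={}^2F_4(q)$. Let $A$ be the class with centralizer of order $q^{10}(q^2-1)$, and let $B$ be the class with centralizer $\SU_3(q)$. Then $\chi(A)\chi(B)=O(q^9)$. We have $\chi(1)\gg q^{10}$ unless $\chi(1)$ is
\[
q\,\Phi_6(q)\Phi_{12}(q)\qquad\text{or}\qquad\sqrt{q/2}\,(q-1)(q+1)^2\Phi_6(q).
\]
The first degree is divisible by $|T|$. In the second case $\chi$ has $3$-defect zero, so $\chi(B)=0$.

\smallskip\noindent c) $G={}^3D_4(q)$. Let $A$ and $B$ be the sets of rational points of $F$-stable classes of $\bG$ with centralizers of dimensions $12$ and $10$. (If unipotent, these are the classes $3A_1$ and $A_2$.) We claim that $\chi(A)=O(q^4)$ and $\chi(B)=O(q^3)$. For a semisimple class this was noted above.

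For a unipotent class, the characteristic function of the set of rational points is uniform \cite[Theorem 2.14]{geck}. So in taking the average we may replace $\chi$ by its uniform projection, which is a combination of the $R_{\mathbf S}^1$ with bounded coefficients. For each $\mathbf S$ there are $\gg q^4$ distinct irreducible characters $\pm R_{\mathbf S}^\vartheta$, all with value $\pm R_{\mathbf S}^1(u)$ at a unipotent element $u$. Hence $|R_{\mathbf S}^1(u)|^2=O(|C_G(u)|/q^4)$, and the claim follows.

So $\chi(A)\chi(B)=O(q^7)$, while $\chi(1)\gg q^9$ unless $\chi(1)=q|T|$.
\end{proof}

\subsection{Suzuki groups}
These groups have no elements of order $3$, and we use Lemma \ref{eight} instead of Lemma \ref{trefoil}. Their $(2,4,5)$-triples were studied by Jones and Silver \cite{js}; here we need to control the element $b^2a$.

Let $q=2^n$ with $n=2m+1$, let $r=2^{m+1}$, and write $x^\sigma=x^r$ for $x\in\overline{\F}_2$. Let $\Tr$ be the trace from $\F_q$ to $\F_2$. We recall some facts about $G=\Sz(q)\leq\Sp_4(q)$; see \cite{suzuki}. The exponent of $G$ is $4(q-1)(q+r+1)(q-r+1)$, and non-trivial elements of odd order have cyclic centralizers. An element of trace $t$ has characteristic polynomial $X^4+tX^3+t^\sigma X^2+tX+1$. Finally, $G$ contains the antidiagonal permutation matrix $a$ and, for $\alpha,\beta\in\F_q$, the matrices
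\[
S(\alpha,\beta)=\begin{pmatrix}1&0&0&0\\\alpha&1&0&0\\\beta&\alpha^\sigma&1&0\\\alpha^{2+\sigma}+\alpha\beta+\beta^\sigma&\alpha^{1+\sigma}+\beta&\alpha&1\end{pmatrix},
\]
which satisfy $S(\alpha,\beta)^2=S(0,\alpha^{1+\sigma})$ and $S(\alpha,\beta)^4=1$.

\begin{proposition}\label{sz}
If $q$ is large, then the exponent of $\Sz(q)$ divides $d(\Sz(q))$.
\end{proposition}
\begin{proof}
The factor $q-1$ is given by Lemma \ref{coprime}, and the factor $4$ by $D_{10}\leq G$. For $\epsilon=\pm1$ let $T_\epsilon$ be the group of $(q+\epsilon r+1)$-th roots of unity. Given $1\neq\lambda\in T_\epsilon$, put $Y=\lambda+\lambda^{-1}\in\F_{q^2}\setminus\F_q$ and $t=Y+Y^q\in\F_q^*$. Since $\lambda^\sigma=\lambda^{-\epsilon(1+q)}$, we have $Y^{1+q}=t^\sigma$. So every element of $G$ of trace $t$ has eigenvalues $\lambda^{\pm1},\lambda^{\pm q}$. Also $\Tr(t^{\sigma-2})=1$, because $X^2+tX+t^\sigma$ is irreducible over $\F_q$.

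Call $\lambda$ \emph{good} if $\Tr(t^{-1})=0$. We show that a good $\lambda$ satisfies $\lambda^d=1$. Let $\alpha\in\F_q$ solve $\alpha^{2+\sigma}=t$, so that $\alpha^{-2}=t^{\sigma-2}$. For $b=S(\alpha,\alpha^{1+\sigma}\gamma)$, the element $y=b^2a$ has trace $t$, and $ba$ has trace $t(1+\gamma+\gamma^\sigma)+\alpha^\sigma$. The latter equals $1$ if and only if
\[
\gamma+\gamma^\sigma=1+\alpha^{-2}+t^{-1}.
\]
The right side has absolute trace $0$ and $\sigma$ generates $\mathrm{Aut}(\F_q)$, so there is a solution $\gamma\in\F_q$. Then $ba$ has order $5$. By Lemma \ref{eight}, $y^d$ commutes with $x=[b,a]$. If $y^d\neq1$, then $[x,y]=1$, so $x^y=[x,y,y]=1$ and $a,b$ commute, which is absurd. Hence $\lambda^d=1$.

It remains to prove that the good elements generate $T_\epsilon$. Put $w=1/(1+\lambda)$ and $\rho=w+w^q$. Then
\[
w^2+w=Y^{-1},\qquad w^{q^2}=w+1,\qquad\rho^q=\rho+1.
\]
The element $s=\rho^2+\rho$ equals $t^{1-\sigma}$, so $s^{1+\sigma}=t^{-1}$. Fix $\rho_0$ with $\rho_0^q=\rho_0+1$ and write $\rho=\rho_0+v$, with $v\in\F_q$. Now $v$ determines $t$, hence the set $\{\lambda^{\pm1},\lambda^{\pm q}\}$, and replacing $\lambda$ by $\lambda^q$ changes $v$ to $v+1$. So the map $\lambda\mapsto v$ is at most two-to-one on the $2q$ non-trivial elements of $T_1\cup T_{-1}$. It is therefore exactly two-to-one onto $\F_q$.

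Let $\eta=(1+\epsilon)/2\in\F_2$. From $\lambda^\sigma=\lambda^{-\epsilon(1+q)}$ we get $w^\sigma=w^{1+q}/(1+\rho)+\eta$, that is,
\[
w^\sigma+w=Y^{-1}/(1+\rho)+\eta.
\]
Adding this equation to its $q$-th power gives $Y^{-1}=s(\rho^\sigma+1)$. Hence $w^\sigma+w=\rho^{1+\sigma}+\rho+\eta$. Apply $1+\sigma+\dots+\sigma^{n-1}$. The left side becomes $w^{q^{m+1}}+w$, which is $0$, $\rho$, $1$ or $\rho+1$ according to $m$ modulo $4$. We conclude that
\[
\eta=f(v):=\Tr(v^{1+\sigma})+L(v),
\]
where $L$ is an $\F_2$-affine function independent of $\lambda$ and $\epsilon$. Moreover, since $s=v^2+v+\rho_0^2+\rho_0$,
\[
\Tr(t^{-1})=g(v):=\Tr(v^{1+\sigma}+v^{1+2\sigma})+L'(v),
\]
with $L'$ affine.

The radicals of the bilinear forms associated with $f$, $g$ and $f+g$ are given by $v^2=v$, by $v^8+v^4+v^2+v=0$ and by $v^8=v$, respectively. So for each of these three functions $h$ we have $|\sum_v(-1)^{h(v)}|\leq\sqrt{8q}$. It follows that at least $(q-3\sqrt{8q})/4$ values of $v$ satisfy $f(v)=\eta$ and $g(v)=0$. Thus $T_\epsilon$ has at least $q/2-O(\sqrt q)$ good elements. Its proper subgroups have index at least $3$, so for large $q$ the good elements generate it.
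\end{proof}

\subsection{The remaining groups}

\begin{proposition}\label{exceptional}
Let $G$ be a simple exceptional group of Lie type, not a Suzuki group. If $P$ is a large prime power dividing its exponent, then $P$ divides $d(G)$.
\end{proposition}
\begin{proof}
Let $y\in G$ have order $P$, a power of $p$. As $P$ is large, so is $q$. By Propositions \ref{classical} and \ref{tori}, it suffices to find a classical simple section of $G$ with exponent divisible by $P$, or a torus from the table in a section of $G$, with order divisible by $P$. The sections used below can be read off from \cite{lss}.

Suppose $p=\ell$. The group $G$ has a faithful representation of degree at most $248$, so a large $P$ must equal $\ell$, and $\PSL_2(\ell)$ is a suitable section. Assume from now on that $p\neq\ell$.

If $G={}^2G_2(q)$, then $p$ is odd and $P$ divides $q\pm1$ or $q\pm\sqrt{3q}+1$; here $\PSL_2(q)$ is a section. If $G={}^2F_4(q)$, then every maximal torus not in the table has exponent dividing $q^4-1$ or $\Phi_6(q)$; here $\Sp_4(q)$ and $\PSU_3(q)$ are sections.

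The other groups form a chain, each term being a section of the next:
\[
G_2(q),\quad{}^3D_4(q),\quad F_4(q),\quad E_6(q)\text{ or }{}^2E_6(q),\quad E_7(q),\quad E_8(q).
\]
The element $y$ lies in an $F$-stable maximal torus, on whose character lattice $F$ acts as $q\phi$, with $\phi$ of finite order. Let $\mu$ be the minimal polynomial of $\phi$. Then $P\mid\mu(q)$. Moreover $\mu$ has degree at most the rank, and is a product of distinct polynomials $\Phi_j$ dividing the order polynomial of $G$. If $\Phi_1\mid\mu$, then $y$ lies in a proper parabolic subgroup and Lemma \ref{coprime} applies. So assume $\Phi_1\nmid\mu$.

If $p=2$, then $P\mid4(q+1)$, and $P\mid2(q+1)$ when the rank is at most $6$. So $P$ divides the exponent of the section $\PSL_5(q)$ in ranks $7$ and $8$, and of the section $\PSL_3(q)$ otherwise.

Let $p$ be odd and let $e$ be the order of $q$ modulo $p$. Recall that $p\mid\Phi_j(q)$ only for $j=ep^i$, and that $\Phi_{ep^i}(q)_p=p$ for $i\geq1$. Since $\deg\mu\leq8$ and $P>49$, we have $\Phi_e\mid\mu$. Suppose that some $\Phi_{ep^i}$ with $i\geq1$ also divides $\mu$. Comparing degrees, $e=2$, $p\leq7$ and there is only one such factor, so $P\mid q^p+1$. If $p=3$, then $G\neq G_2(q)$ and we use $\PSL_2(q^3)$ in ${}^3D_4(q)$. If $p=5$, then $G$ involves ${}^2E_6(q)$ and we use $\PSU_6(q)$. If $p=7$, then $G$ involves $E_7(q)$ and we use $\PSL_2(q^7)$.

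We are left with the case $P\mid\Phi_e(q)$, $e\geq2$. The values $e=12,15,30$ are covered by Proposition \ref{tori}. The others are covered by the following sections, listed with the first group of the chain in which $e$ occurs.
\[
\begin{array}{c|c|c}
e&\text{group}&\text{sections}\\\hline
2,\ 3,\ 6&G_2(q)&\PSL_2(q),\ \PSL_3(q),\ \PSU_3(q)\\
4,\ 8&F_4(q)&\PSL_2(q^2),\ \PSL_2(q^4)\\
5,\ 9&E_6(q)&\PSL_5(q),\ \PSL_3(q^3)\\
10,\ 18&{}^2E_6(q)&\PSU_5(q),\ \PSU_3(q^3)\\
7,\ 14&E_7(q)&\PSL_2(q^7)\\
20,\ 24&E_8(q)&\PSU_5(q^2),\ \PSU_3(q^4)
\end{array}
\]
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{alt} and \ref{sz}, and the classification, we may assume that $G$ is of Lie type and not a Suzuki group. By Propositions \ref{classical} and \ref{exceptional}, there is an absolute constant $n$ such that every prime power greater than $n$ that divides the exponent of $G$ divides $d(G)$. By Theorem \ref{bounded}, $n!$ divides $d(G)$ for all but finitely many of these groups.
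\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Theorem \ref{main}, there is $c_1$ such that the exponent of every non-abelian simple group $S$ divides $c_1d(S)$. Fix a prime $p$. The Sylow $p$-subgroups of $G/F(G)$ and $G/O_p(G)$ are isomorphic, so we may assume $O_p(G)=1$. Let $y$ be a $p$-element and set $D=\lcm(2,d(G))$. It suffices to prove that $y^{c_1c_2D^2}=1$ for an absolute constant $c_2$.

Let $E$ be the layer of $G$, and let $N=S_1\times\dots\times S_m$ be the product of a $\langle y\rangle$-orbit of simple factors of $E/Z(E)$, with $S_i\cong S$. We claim that $y^{c_2D}$ induces an inner automorphism of $N$.

We work in $X=\langle y\rangle E/C_{\langle y\rangle E}(N)$, which contains $N$. Let $r\neq p$ be a prime dividing $|S|$. By the Frattini argument, some $p$-element $y_1\in yN$ normalizes a Sylow $r$-subgroup $R$ of $N$. By Lemma \ref{coprime}, $y_1^D$ centralizes $R$. In particular $y^D$ normalizes every $S_i$. This proves the claim if $S$ is alternating, sporadic or the Tits group, since then $|\mathrm{Out}(S)|\leq4$. If $S$ is of Lie type and $\ell\neq p$, take $r=\ell$; the claim follows because an automorphism of $S$ centralizing a Sylow $\ell$-subgroup is inner \cite[\S3.1]{gls}.

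Suppose $\ell=p$. Then $y$ normalizes a Sylow $p$-subgroup $U$ of $N$, and $y^D$ centralizes the $p'$-group $N_N(U)/U$ by Lemma \ref{coprime}. On each $S_i$, the element $y^{6D}$ induces the product of a field automorphism and an inner-diagonal automorphism normalizing $U\cap S_i$. So this field automorphism centralizes a Cartan subgroup. It is therefore trivial, unless the field has bounded size. As $|\mathrm{Inndiag}(S):S|$ is prime to $p$, the claim follows in this case too.

The exponent of $S$ divides $c_1D$, so $g=y^{c_1c_2D^2}$ centralizes every such $N$. Hence $g$ centralizes $E/Z(E)$, and so it centralizes $E$. By Lemma \ref{coprime} it also centralizes the $p'$-group $F(G)$. Therefore $g\in C_G(F^*(G))\leq F(G)$, and $g=1$.
\end{proof}

\end{document}
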